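# Exact Order of Ionic Reactions in Two Dimensions at Any Strength of Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the reaction $\mathrm A^++\mathrm B^-\to\emptyset$ in a two-dimensional Coulomb gas with logarithmically correlated disorder. Matching rigorous bounds on the many-body master equation show that the quasistationary rate at concentration $c$ scales as $c^{1+z_*/2}$, with $z_*=\max(z,\,2z-2-\Gamma)$. Here $z$ is the dynamical exponent of one ion and $\Gamma$ is the Coulomb coupling. The one-loop exponent of Park and Deem is exact at weak disorder. At stronger disorder the exponent freezes, or the reaction is limited by contact and its order depends on $\Gamma$, or both. The same exponent gives the completion time of the reaction and, in the contact-limited regime, the half-life of an equilibrated gas.

## I. Introduction

The two-dimensional Coulomb gas describes vortices, disclinations, and ions in thin films [1]. When opposite charges annihilate, their interaction opposes segregation, and scaling and self-consistent theories give a concentration proportional to $1/t$ [2,3]. Rigorous work on this dynamics has addressed its existence, its collisions, and its mean field limit, all without disorder [4].

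Park and Deem [5] added a quenched Gaussian potential with correlation function $\gamma/|{\bf k}|^2$ to the interaction $-J\ln(r)/(2\pi)$. At inverse temperature $\beta$ the dimensionless couplings are

$$\Gamma=\frac{\beta J}{2\pi},\qquad g=\frac{\beta^2\gamma}{4\pi}.$$

Their one-loop calculation gave $c\sim t^{-2/(2+g)}$, the decay of a reaction of order $2+g/2$. They assumed $g<\Gamma$, so that the fixed point rate is positive, and left open the effect of higher orders in $g$ on the flow of this rate. Simulations have tested the analogous prediction for neutral reactants [6]. Without the Coulomb interaction, disorder drives the effective rate to zero [7].

Much more is now known about a single ion. Castillo and Le Doussal [8] predicted that its dynamical exponent freezes:

$$z=\begin{cases}2+g,& g\le2,\\ \sqrt{8g},& g\ge2.\end{cases}\tag{1}$$

Biskup, Ding, and Goswami [9] proved Eq. (1) for the mean exit time of a lattice walk. Armstrong, Bou-Rabee, and Kuusi [10] have recently treated the scaling limit of one Brownian particle. Neither theorem includes interactions or reactions.

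In this article we prove that, for all $g>0$ and $\Gamma>0$, the quasistationary order of the reaction is $1+z_*/2$, where

$$z_*=\max(z,\;2z-2-\Gamma).\tag{2}$$

Section II defines the master equation and its rate. Section III gives the estimates on the random potential. Section IV shows that in every configuration many ions can either react or fall far in Coulomb energy. Section V combines these facts into matching bounds on the rate. Section VI derives the completion time and bounds on the half-life. We conclude in Section VII with the scope of the results.

## II. Master Equation for Ionic Annihilation

We use a periodic square lattice of side $L$, a power of two. Distances are in the maximum norm, and $D(x,r)$ is the closed ball of radius $r$. Let $\Delta$ be the lattice Laplacian, and define $a$ by $\Delta a=2\pi(\delta_0-L^{-2})$ and $a(0)=0$. This kernel obeys the standard bounds

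$$a(x)=\ln(1+|x|)+O(1),\qquad |\nabla^ja(x)|\le C(1+|x|)^{-j},\quad j=1,2.\tag{3}$$

The dimensionless potential $h$ is the lattice Gaussian free field with $\langle[h(x)-h(y)]^2\rangle=4g\,a(x-y)$.

A configuration $X$ consists of $N$ labeled cations and $N$ labeled anions, with $1\le N\le L^2$. Sites may be multiply occupied. We write $c=N/L^2$ and $R=c^{-1/2}$. With charges $q_i=\pm1$, the energy is

$$H=\sum_iq_ih(x_i)+U,\qquad U=-\Gamma\sum_{i<j}q_iq_j\,a(x_i-x_j).$$

Since $U$ is the field energy of a neutral distribution, it is nonnegative. An ion hops to a neighboring site at rate $e^{[H(X)-H(X')]/2}$; the rates of Ref. [5] are the linearization of these. Each opposite pair on the same site annihilates at rate $k>0$.

Set $\pi(X)=e^{-H(X)}/N!^2$ and $Z_N=\sum_X\pi(X)$. Write the probability of $X$, symmetrized over labels, as $\pi(X)f_N(X,t)$. A coincident opposite pair contributes nothing to $H$, so the master equation is

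$$\partial_tf_N(X)=-\mathcal A_Nf_N(X)+k\sum_uf_{N+1}(X,u,u).\tag{4}$$

The operator $\mathcal A_N$ is self-adjoint for the norm $\|\psi\|^2=\sum\pi\psi^2$. Its quadratic form is

$$\mathcal E(\psi)=\sum_{\{X,X'\}}\sqrt{\pi(X)\pi(X')}\,[\psi(X)-\psi(X')]^2+k\sum_X\pi(X)\,n_{\rm c}(X)\,\psi(X)^2.$$

The first sum is over hops, and $n_{\rm c}$ counts coincident opposite pairs. The lowest eigenvalue is

$$\lambda_N=\min_\psi\mathcal E(\psi)/\|\psi\|^2.\tag{5}$$

Conditioned on no reaction, the gas relaxes to a quasistationary state, and $\lambda_N/L^2$ is the reaction rate per site in that state.

We fix a small $\eta>0$ and let $K$ be the power of two in $[L^\eta,2L^\eta)$. The notation $F\preceq G$ means that $F\le L^{C_0\sqrt\eta}G$ for large $L$, with $C_0$ depending only on $g$ and $\Gamma$. Thus $\preceq$ absorbs fixed powers of $K$ and $\ln L$. Other constants $C$ may also depend on $\eta$ and $k$, but never on $L$, $N$, or $X$.

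## III. The Random Potential

A *box* is a square of the dyadic partition, with side $1\le s\le L/32$. For a box $B$, let $h_B$ be the mean of $h$ on $B$, and let $B^*$ be the concentric square of side $9s$. For an edge $e$, let $h(e)$ be the mean over its endpoints. The bounds below hold for all boxes simultaneously, with probability tending to one. We state them for cations; for anions replace $h$ by $-h$. Superscripts $\pm$ distinguish the two cases.

### A. Coarse-grained potential

For a signed measure $\mu$ of total mass zero,

$$\mathrm{Var}\sum_x\mu(x)h(x)=-2g\sum_{x,y}\mu(x)\mu(y)\,a(x-y).\tag{6}$$

If two boxes of side at least $s$ lie in a square of side $d$, then $h_B-h_{B'}$ has variance at most $C\ln(2d/s)$. A union bound over the $O(L^4)$ pairs gives $|h_B-h_{B'}|\le C[\ln L\,\ln(2d/s)]^{1/2}$, with $C$ depending only on $g$. Hence

$$e^{|h_B-h_{B'}|}\preceq1\quad\text{if } d\le K^{20}s,\qquad \max h-\min h\le(\Lambda-6)\ln L,\tag{7}$$

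for a constant $\Lambda=\Lambda(g)$.

Inside a rectangle, $h$ is the sum of a zero-boundary free field $h^0$ and the harmonic extension of its boundary values. The fields $h^0$ of separated rectangles are independent. Suppose the rectangle has size of order $s$ and lies within distance $Cs$ of a box $B$ of side $s$. Let $x$ be at least $s/C$ from its boundary. Harmonic measure from $x$ gives each boundary site weight at most $C/s$. By Eq. (6), $h(x)-h^0(x)-h_B$ then has bounded variance. Therefore

$$|h(x)-h_B-h^0(x)|\le\ln K\tag{8}$$

for all such $x$, except with probability $e^{-(\ln L)^2/C}$. The same holds for the free field on $\mathbb Z^2$.

### B. Trapping times

For a box $Q$ of side $s$, define

$$M(Q)=\sum_{x\in Q}e^{h_Q-h(x)},\qquad \tau_Q(x)=\max_{B:\,x\in B\subset Q}e^{h_B-h(x)},\qquad T(Q)=\sum_{x\in Q}\tau_Q(x).$$

With $p=4/z$, we claim

$$\langle T(Q)^p\rangle\le Cs^4.\tag{9}$$

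This is a version of Kahane's moment bound [11]. For $g\ge2$ we have $p\le1$ and $gp^2=2$. Equation (6) gives $\langle e^{p[h_B-h(x)]}\rangle\le Cr^2$ for a box $B\ni x$ of side $r$. Subadditivity of the $p$th power then gives Eq. (9).

For $g<2$, put $q=p-1\in(0,1)$ and $W_x=e^{h_Q-h(x)}$. For dyadic $r$, let $\Sigma_r$ be the sum of $W_y$ over $y\in Q$ with $r\le1+|y-x|<2r$. Then $M^p\le\sum_{x,r}W_x\Sigma_r^q$. Take a square $S\subset Q$ of side $r$ containing $x$, and let $Y=e^{h_Q-h_S}$.

By Eq. (6), the variables $h_Q-h_S$, $h_S-h(x)$, and $h_S-h(y)$ have bounded mutual covariances. Their variances are $2g\ln(s/r)$, $2g\ln r$, and $2g\ln r$, up to $O(1)$. Hölder's inequality gives

$$\langle W_x\Sigma_r^q\rangle\le\langle W_x\Sigma_rY^{q-1}\rangle^q\langle W_xY^q\rangle^{1-q}\le C(s/r)^{gp^2}r^{g+qz}.$$

Since $g+qz=2$ and $gp^2<2$, we find $\langle M^p\rangle\le Cs^4$. Finally, $T(Q)\le\sum_{B\subset Q}M(B)$, so Minkowski's inequality gives $\langle T^p\rangle^{1/p}\le C\sum_r(s/r)^2r^z\le Cs^z$. This proves Eq. (9).

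By Markov's inequality, $\sum_Qs^{-2}T^\pm(Q)^p\le KL^2$ with probability tending to one. Put $\bar R=K^{11}R$. Call $Q$ *slow* if $s>\bar R$ or if either of $T^\pm(Q)$ exceeds $(s\bar R)^{z/2}$. For every $N$, then,

$$\#\{\text{slow boxes}\}\le4KL^2/\bar R^2=4NK^{-21}.\tag{10}$$

A box of side one is never slow.

### C. Occupied traps

We use Theorem 1.3 of Daviaud [12]. Fix $0<\alpha<1$ and $\delta>0$. In the central part of a square of side of order $s$, at least $s^{2(1-\alpha^2)-\delta}$ sites have $-h^0\ge\alpha\sqrt{8g}\ln s$, except with probability $e^{-(\ln s)^2/C}$. The supremum of $2(1-\alpha^2)+\alpha\sqrt{8g}$ is $z$. Using Eq. (8) for $s>K$ and Eq. (7) for $s\le K$, we obtain for every box

$$M(Q)\succeq s^z.\tag{11}$$

Every box $B$ of side $s$ also contains a box $Q$ of comparable size with $T(Q)\preceq s^z$. For $s\le K$ this follows from Eq. (7). For $s>K$, take $n$ well-separated sub-boxes. By Eq. (9), each has $T>Ks^z$ with probability at most $CK^{-p}$. By Eq. (8), their values of $T$ agree within a factor $K^2$ with independent variables computed from $h^0$. For a large constant $n$, the probability that all exceed $K^5s^z$ is below $L^{-3}$, and a union bound applies.

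The sites of this $Q$ with $\tau_Q(x)\le2[T(Q)/M(Q)]e^{h_Q-h(x)}$ carry at least half of $M(Q)$. Let $\nu_B$ be the probability measure proportional to $e^{-h}$ on these sites. Then

$$\nu_B(x)\preceq s^{-z}e^{h_B-h(x)},\qquad e^{h_{B'}}\preceq e^{h_B}\quad\text{if }\nu_B(x)>0\text{ and }x\in B'\subset B.\tag{12}$$

For a single site, $\nu_{\{x\}}=\delta_x$. We write $\nu\psi$ for the mean of $\psi$ under $\nu$.

### D. Crossings

Consider the four $9s\times s$ rectangles in $B^*$ that border $B$. We claim that each has a random lengthwise crossing whose probability $\theta(e)$ of using the edge $e$ satisfies

$$\sum_e\theta(e)^2e^{h(e)}\preceq e^{h_B}.\tag{13}$$

For $s\le K$ a straight path suffices. For $s>K$ we use Theorem 1.4 of Ref. [9]. Pin the free field on $\mathbb Z^2$ at the center of a square of radius $r$, and give the edges conductances $e^{-h(e)}$. The theorem states that the resistance within the square between any two given sites exceeds $Ce^{Ct\sqrt{\ln r}}$ with probability at most $Ce^{-t^2}\ln r$.

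Divide the rectangle into $n$ separated lengthwise strips, each extended by $s$ at both ends. Place a row of $O(n)$ abutting squares along the middle third of each strip. For some $\kappa=\kappa(g,\eta)>0$, the following holds in each square except with probability $L^{-\kappa}$: the pinned resistance between the midpoints of its two ends is at most $K$, and $|h^0|\le\ln K$ at its center.

By Eq. (8) on $\mathbb Z^2$, the resistance of the row, computed from $h^0$, is then $\preceq1$ except with probability $CnL^{-\kappa}$. These events are independent for different strips. Taking $n>4/\kappa$, every rectangle has a successful strip. Equation (8) on the torus shows that its true resistance is $\preceq e^{h_B}$. Decomposing the unit current into paths gives Eq. (13).

Let $\omega_B$ be the union of the four crossings. It is connected and surrounds $B$. Call two boxes *linked* if they have equal size and share a side, or if they are parent and child. For linked boxes, $\omega_B$ and $\omega_{B'}$ intersect by planarity.

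Let $\sigma_B$ be the law of a marked point of $\omega_B$. Then $|\sigma_B\psi-\sigma_{B'}\psi|\le\sum_e\theta(e)|\nabla_e\psi|$, with $\theta$ summed over the eight crossings. The Schwarz inequality and Eq. (13) give

$$|\sigma_B\psi-\sigma_{B'}\psi|^2\preceq e^{h_B}\sum_{e\subset B^*\cup B'^*}e^{-h(e)}(\nabla_e\psi)^2.\tag{14}$$

A site $x$ is adjacent to $\omega_{\{x\}}$. Apply Eq. (14) along the nested boxes from $\{x\}$ to $B$, use the second part of Eq. (12), and average over $\nu_B$. This bounds $|\nu_B\psi-\sigma_B\psi|^2$ by the same right side. Thus **Eq. (14) also holds with $\nu$ in place of $\sigma$.**

The anion crossings supply a cutoff function for cations, a form of the duality used in Ref. [9]. Let $\chi_B(x)$ be the probability that $x$ can be joined to $B$ without touching $\omega_B^-$. Then $\chi_B=1$ on $B$, and $\chi_B=0$ beyond distance $s$ from $B$. The gradient $|\nabla_e\chi_B|$ is at most the sum of $\theta^-$ over the edges touching $e$. Equations (7) and (13) give

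$$\sum_ee^{-h(e)}(\nabla_e\chi_B)^2\preceq e^{-h_B}.\tag{15}$$

## IV. The Coulomb Field

This section is deterministic. Select an ion at $x$, freeze the others, and let $\phi(u)$ be the value of $U$ when the selected ion is placed at $u$. If $n_{\rm like}$ and $n_{\rm opp}$ count the frozen ions of the same and opposite sign, then

$$-\Delta\phi=2\pi\Gamma\,(n_{\rm like}-n_{\rm opp}+L^{-2}).\tag{16}$$

Let $b$ and $m$ be large constants, fixed below. We need three definitions.

- The ion *drains within $r$* if there is a lattice path from $x$ in $D(x,r)$ on which $\phi<\phi(x)+b$, and which ends either on an opposite ion or where $\phi\le\phi(x)-\Lambda\ln L$.
- A site $w$ is *tame at scale $\rho$* if $D(w,K\rho)$ holds at most $m$ ions, all of one sign, and the potential of all other ions has gradient at most $2/\rho$ on $D(w,K\rho/2)$.
- The ion is *mobile at the dyadic scale $\rho$* if it drains within $K^8\rho$, and either $\rho=1$, or $K\le\rho\le L/K^6$ and every site of the path is tame.

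We will show that **every configuration has at least $N/K^3$ mobile ions.**

### A. Ions that fail to drain

Suppose the ion does not drain within $Ks$, where $s$ is dyadic. By Eq. (16), steepest descent on the torus always reaches an opposite ion, so $Ks<L/2$. Let $\Omega$ be the component of $x$ in $\{\phi<\phi(x)+b\}\cap D(x,Ks)$, and put

$$\xi=[\phi(x)+b-\phi]\,1_\Omega.$$

The set $\Omega$ contains no opposite ion, so $\xi$ is subharmonic in the interior of the ball. Also $\xi(x)=b$ and $0\le\xi\le b+\Lambda\ln L$.

Call an edge *cut* if at least one endpoint is outside $\Omega$. A *cluster* is a connected component of the graph of cut edges, with single sites allowed. We claim that

$$\text{every cluster meeting }D(x,s)\text{ has diameter at most }s/2.\tag{17}$$

Otherwise $D(x,2s)$ contains a path of cut edges of diameter greater than $s/4$. We use two standard properties of planar simple random walk [13]. From any point of $D(x,4s)$, the walk hits this path and visits $\Omega^c$ before leaving $D(x,8s)$, with probability bounded below. From distance $8s$, it reaches distance $Ks$ before returning to $D(x,4s)$ with probability $O(1/\ln K)$.

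A walk from $x$ therefore reaches distance $Ks$ inside $\Omega$ with probability at most $C_1/\ln K$, where $C_1$ is universal. Optional stopping gives $b\le C_1(b+\Lambda\ln L)/\ln K$. This is false for large $L$ if $b=2C_1\Lambda/\eta$, which proves Eq. (17).

An edge leaving a cluster has both endpoints in $\Omega$. Gauss's law then gives, for each cluster $V$ meeting $D(x,s)$,

$$0\le\sum_V\Delta\xi=2\pi\Gamma\,[n_{\rm like}(V)-n_{\rm opp}(V)+|V|/L^2].\tag{18}$$

### B. Extremal ions

Let $\ell_i$ be the least dyadic $\ell\ge1$ for which $D(x_i,\ell)$ contains an opposite ion or at least $m$ other like ions. Call ion $i$ *extremal* if $\ell_j\ge\ell_i$ for all ions $j$ in $D(x_i,4K\ell_i)$. If $\ell_i=\ell\ge2$, any subset of this ball of diameter at most $\ell/2$ then holds at most $m$ ions, all of one sign.

An extremal ion drains within $K\ell$. To see this, suppose that it does not, and take $s=\ell$ above.

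First suppose that $D(x,\ell)$ contains an opposite ion. For $\ell=1$, Eq. (17) puts that ion in $\Omega$, a contradiction. For $\ell\ge2$, its cluster contains no like ion, contradicting Eq. (18).

Otherwise $D(x,\ell)$ contains at least $m$ like ions, whose clusters contain no opposite ion. Then $\sum_{D(x,2\ell)}\Delta\xi\ge2\pi\Gamma m$. The Green function of $D(x,K\ell)$ with pole at $x$ is at least a universal multiple of $\ln K$ on $D(x,2\ell)$. So $\max\xi$ is at least a universal multiple of $\Gamma m\ln K$. This exceeds $b+\Lambda\ln L$ if $m$ is a large enough constant, again a contradiction.

We next count extremal ions. From a nonextremal ion $j$, step to an ion within $4K\ell_j$ that has smaller $\ell$, and repeat. The process ends at an extremal ion within $8K\ell_j$. For each $\ell\ge2$, a square of side $\ell/2$ contains at most $m$ ions with $\ell_j=\ell$. Each extremal ion is therefore reached from at most $CK^2\ln L$ ions. It follows that at least $2N/K^3$ extremal ions share one value of $\ell$.

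### C. Choice of scale

If this $\ell$ is at most $K^7$, these ions are mobile with $\rho=1$. Suppose that $\ell>K^7$. Call an ion *far* from $i$ if it lies beyond distance $3K\ell$, and put $S_i=\sum_{j\ \rm far}|x_j-x_i|^{-2}$.

The selected ions have density at most $C/\ell^2$, so $\sum_iS_i\le CN\ell^{-2}\ln L$. At least $N/K^3$ of them thus have $S_i\le K^4/\ell^2$. Take one of these, at $x$. By Eq. (3), the far ions contribute ${\bf F}+O(K^5/\ell)$ to $\nabla\phi$ on $D(x,2K\ell)$, with $\bf F$ a constant vector. There are at most $CK^2$ other ions.

If $|{\bf F}|\le K^6/\ell$, take $\rho=\ell/K^6$. The ion drains within $K\ell=K^7\rho$.

If $|{\bf F}|>K^6/\ell$, let $\rho_0$ be the largest power of two, possibly fractional, not exceeding $1/|{\bf F}|$. Put $s=K^4\max(\rho_0,1)$. On $D(x,s)$,

$$\phi(u)-\phi(x)={\bf F}\cdot(u-x)+O(|{\bf F}|s/K)+O(K^3),\qquad|{\bf F}|s\ge K^4/2.$$

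A segment of length $s$ on the uphill side of this ball therefore has $\phi>\phi(x)+b$. By Eq. (17), the ion must drain within $Ks$. Take $\rho=\rho_0$ if $\rho_0\ge K$, and $\rho=1$ otherwise.

In both cases the path lies in $D(x,K\ell)$. Let $w$ be a site on it, with $\rho\ge K$. Since $2K\rho\le\ell/2$, the ball $D(w,K\rho)$ holds at most $m$ ions, all of one sign. On $D(w,K\rho/2)$, the ions outside that ball give a gradient of at most

$$|{\bf F}|+CK^5/\ell+CK^2/\ell+C/(K\rho)\le2/\rho.$$

The last term comes from the at most $m$ ions within $\ell/4$ of $w$. The path is tame, and the count of mobile ions is proved.

## V. Matching Bounds and Results

### A. Lower bound on the rate

We bound $\mathcal E$ by adding local contributions, as in proofs of Lieb–Thirring inequalities for interacting gases [14]. Each contribution is estimated by a path argument of the kind used for spectral gaps [15].

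For each mobile ion fix a scale $\rho$ and a path, and let $Q$ be the box of side $\rho$ that contains the ion. Call the ion *fast* if no box of side $\rho$ within $2K^8\rho$ of $Q$ is slow. For $\rho>1$, the box $Q$ holds at most $m$ ions. By Eq. (10), at most $CNK^{-5}$ mobile ions fail to be fast. Hence

$$\frac N{2K^3}\|\psi\|^2\le\sum_X\ \sum_{i\ \rm fast}\pi(X)\psi(X)^2.\tag{19}$$

We estimate each term, taking $i$ to be a cation at $x$. Anions are treated identically.

*Lattice scale.* Let $\rho=1$, and move the ion along its path to a final configuration $X'$. The path can be taken to have at most $9K^{16}$ steps, and $\pi\succeq\pi(X)$ along it by Eq. (7). So $\pi(X)[\psi(X)-\psi(X')]^2$ is $\preceq$ the hopping terms of $\mathcal E$ on the path.

If the path ends on an anion, $\pi(X)\psi(X')^2$ is $\preceq$ the reaction term of that pair. Otherwise $\pi(X)\le L^{-6}\pi(X')$. Each term of $\mathcal E$ is used at most $CK^{16}$ times. These ions therefore contribute to Eq. (19) a quantity $\preceq\mathcal E$, plus at most $CL^{-2}\|\psi\|^2$.

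*Moving one ion.* Let $\rho\ge K$. Let $w$ be tame and $u,v\in D(w,10\rho)$. Suppose $v$ is at least $\rho/2$ from all opposite ions, and $1+|u-x_j|\ge|u-v|/C$ for all like ions $j$. Then

$$\phi(u)\le\phi(v)+C.\tag{20}$$

Indeed, by Eq. (3) each of the boundedly many nearby ions contributes at most a constant to $\phi(u)-\phi(v)$, and tameness controls the rest.

Stop the draining path at its first site $w$ within distance $\rho$ of an anion, or at its end if there is no such site. We turn it into a curve with clearance from the like ions, as follows.

Leave $x$ along a ray of length $\rho$ that makes an angle of at least $1/m$ with the direction of each nearby like ion. From the tip of the ray, join the path and follow it to $w$. On this second part, go around the discs of radius $\rho/(100m)$ centered on like ions. Overlapping discs form groups of diameter at most $\rho/50$, so the detours are short. If such a group covers or encloses $w$, stop on its boundary.

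Cover the curve by a chain of linked boxes, starting from $\{x\}$. The box at the point $u$ has side of order $\max[1,\min(|u-x|,\rho)/C]$, with $C$ large. After erasing loops, the chain has at most $K^{17}$ boxes. Call the last one $P$; its side is of order $\rho$.

For each box $B$ in the chain, Eq. (20) gives $\phi\le\phi(x)+C$ on $B^*$, and Eq. (7) gives $e^{h_B-h(x)}\preceq\tau_Q^+(x)$. Summing Eq. (14) along the chain, we find

$$\pi(X)\,|\psi(X)-\nu_P^+\psi|^2\preceq\tau_Q^+(x)\,\mathcal E_i.\tag{21}$$

Here $\mathcal E_i$ consists of the hops of ion $i$ within $2K^8\rho$ of $Q$, with the other ions frozen. It does not depend on $x\in Q$. The sum over $x$ gives $T^+(Q)\le\bar R^z$, and each hop occurs for at most $K^{17}$ boxes $Q$. The total of Eq. (21) is thus $\preceq R^z\mathcal E$.

If the path met no anion, Eq. (20) gives $\phi\le\phi(x)-\Lambda\ln L+C$ on $P$. Moving the ion to any site of $P$ then raises $\pi$ by a factor of at least $L^6/C$. There are $L^2$ values of $x$ and at most $2L^2$ ions, so the remaining terms $\pi(X)(\nu_P^+\psi)^2$ add up to at most $CL^{-2}\|\psi\|^2$.

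*Moving the partner.* Otherwise there is an anion $j$ at a site $y$ with $|y-w|=\rho$, and we may take $w\in P$. Let $Q'$ be the box of side $\rho$ containing $y$. Freeze all ions except $i$ and $j$. Let $\mathcal E_{ij}$ consist of the hops and mutual reaction of these two while both are within $10\rho$ of $Q'$.

For $x'\in P$, Eqs. (12) and (20) give

$$\pi(x,y)\,\nu_P^+(x')\preceq\rho^{-z}\tau_Q^+(x)\,\pi(x',y).$$

With the cation at $x'$, the construction leading to Eq. (21) moves the anion from $y$ to $P$ inside this region. Jensen's inequality in $x'$ then gives

$$\pi(X)\,|\nu_P^+\psi-\nu_P^+\nu_P^-\psi|^2\preceq\tau_Q^+(x)\,\tau_{Q'}^-(y)\,\rho^{-z}\,\mathcal E_{ij}.\tag{22}$$

The same construction shows that $U\le U(X)+C$ whenever both ions are in $P$.

*Contracting the pair.* The potential of the frozen ions varies by $O(1)$ on $P^*$. If both ions lie in $B^*$, where $B\subset P$ has side $s$, it follows from Eq. (3) that

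$$U\le U(X)+C-\Gamma\ln(\rho/s).$$

Let $\alpha_s$ be the mean of $\nu_B^+\nu_B^-\psi$ over the boxes $B\subset P$ of side $s$. Put $\pi_0=\pi(X)e^{h(x)-h(y)}$.

To pass from $B$ to a child, change one of the two measures at a time. Use Eq. (14) for the moving ion and Eq. (12) for the other. Because the charges are opposite, the factors $e^{\pm h_B}$ cancel and leave $s^{-z}$. The Coulomb weight supplies $(s/\rho)^\Gamma$. The sets $B^*$ have bounded overlap, so averaging over $B$ supplies $(s/\rho)^2$. Thus

$$\pi_0|\alpha_s-\alpha_{s/2}|^2\preceq s^{-z}(s/\rho)^{2+\Gamma}\mathcal E_{ij},\qquad\pi_0\alpha_1^2\preceq\rho^{-2-\Gamma}\mathcal E_{ij}.\tag{23}$$

The second bound uses the reaction term, since $\alpha_1$ is the mean of $\psi(u,u)$ over $u\in P$.

The coefficient in Eq. (23) is a power of $s$, so it is largest at one end of the range. Since $\pi(X)\preceq\tau_Q^+(x)\tau_{Q'}^-(y)\pi_0$, summing over scales gives

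$$\pi(X)(\nu_P^+\nu_P^-\psi)^2\preceq\tau_Q^+(x)\,\tau_{Q'}^-(y)\max(\rho^{-z},\rho^{-2-\Gamma})\,\mathcal E_{ij}.\tag{24}$$

Now sum Eqs. (22) and (24) over $x\in Q$ and $y\in Q'$. Neither box is slow, so the resulting coefficient is at most

$$(\rho\bar R)^z\max(\rho^{-z},\rho^{-2-\Gamma})\le\bar R^{z_*}.$$

Each $Q'$ occurs with at most $CK^{16}$ boxes $Q$. By tameness, at most $m$ frozen ions lie within $10\rho$ of $Q'$, so a given term of $\mathcal E$ occurs for at most $C\ln L$ choices of $(i,j,Q')$. The total is $\preceq R^{z_*}\mathcal E$.

The terms of order $L^{-2}\|\psi\|^2$ can be absorbed in the left side of Eq. (19). We conclude that

$$\lambda_N\succeq NR^{-z_*}.\tag{25}$$

### B. Upper bounds on the rate

If $R\le K^3$, let $\psi$ be the indicator of one configuration of $N$ coincident pairs on distinct sites. Equations (5) and (7) give $\lambda_N\preceq N$, which matches Eq. (25). For $R>K^3$, take a dyadic $s$ of order $R/K$. We use two trial functions.

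The first confines the ions. Choose $N$ boxes $B_i$ of side $s$ on a grid of spacing at least $R/2$. Let $B_i'$ be $B_i$ translated by $16s$, and take

$$\psi=\prod_i\chi_{B_i}^+(x_i)\,\chi_{B_i'}^-(y_i).$$

There are no contacts on the support of $\psi$. The Coulomb energy of any one ion varies by $O(1)$ over its enlarged box: its partner contributes $O(1)$, and the other pairs, being dipoles, contribute $O(s^2R^{-2}\ln L)$. Equations (11) and (15), applied to each ion with the others fixed, give

$$\lambda_N\preceq NR^{-z}.\tag{26}$$

The second trial function is $\psi=1$, which gives $\lambda_N\le kL^2Z_{N-1}/Z_N$. We bound this ratio by insertion [16]. Fix a configuration of $N-1$ pairs. Call a box $B$ of side $s$ *vacant* if $\sum_j\mathrm{dist}(x_j,B)^{-2}\le s^{-2}$.

At most $CN$ boxes lie within $s$ of an ion. Summing the left side over the other boxes shows that at most $CN\ln L$ are not vacant. There are of order $NK^2$ boxes, so at least $N$ are vacant.

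On a vacant box the Coulomb potential is affine up to $O(1)$. Insert a cation in its lowest quarter and an anion in the diagonally opposite quarter. This raises $U$ by at most $\Gamma\ln s+C$. By Eq. (11), the Boltzmann factors of these insertions sum to $\succeq R^{2z-\Gamma}$.

A configuration of $N$ pairs has at most $N$ pairs that are alone in a box, so it arises in at most $N$ ways. Thus $NZ_N\succeq NR^{2z-\Gamma}Z_{N-1}$, and

$$\lambda_N\le kL^2Z_{N-1}/Z_N\preceq NR^{-(2z-2-\Gamma)}.\tag{27}$$

### C. The rate law

Equations (25)–(27) match, and $\eta$ is arbitrary. We have proved the following.

**Theorem.** *Fix $g,\Gamma,k,\varepsilon>0$. With probability tending to one as $L\to\infty$ through powers of two, the potential is such that, for all $1\le N\le L^2$,*

$$L^{-\varepsilon}\,c^{1+z_*/2}\le\frac{\lambda_N}{L^2}\le L^{\varepsilon}\,c^{1+z_*/2},\qquad z_*=\max(z,\,2z-2-\Gamma).\tag{28}$$

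This fixes the order of the reaction whenever $L$ is any fixed power of the distance between ions. There are four regimes.

| Disorder | Coupling | Limiting step | $z_*$ |
|---|---|---|---|
| $g\le2$ | $\Gamma\ge g$ | transport | $2+g$ |
| $g\le2$ | $\Gamma<g$ | contact | $2+2g-\Gamma$ |
| $g>2$ | $\Gamma\ge\sqrt{8g}-2$ | transport | $\sqrt{8g}$ |
| $g>2$ | $\Gamma<\sqrt{8g}-2$ | contact | $2\sqrt{8g}-2-\Gamma$ |

The first row is the exponent of Ref. [5], which therefore receives no corrections there. The second row lies where the fixed point of Ref. [5] would be negative. Its excess exponent, $g-\Gamma$, is the rate at which the one-loop flow approaches $k=0$. The third row includes the range $2<g<\Gamma$, where that fixed point is positive but its exponent is too large.

The contact-limited regimes have a simple origin. A well for a cation is a barrier for an anion. Two separated ions each gain a statistical weight $R^z$ from traps, whereas a pair in contact gains nothing from the disorder and has weight $R^{2+\Gamma}$.

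## VI. Time-Dependent Kinetics

We now turn to the unconditioned dynamics. The gain term in Eq. (4) has operator norm at most $kL^3$ for $\|\cdot\|$, by the Schwarz inequality, and at most $kL^2$ for the maximum norm. The semigroup $e^{-t\mathcal A_N}$ has norm $e^{-\lambda_Nt}$ in the first case and at most one in the second. Starting with $N$ pairs and iterating Duhamel's formula gives

$$\|f_{N-n}(t)\|\le\frac{(kL^3t)^n}{n!}e^{-\lambda t}\|f_N(0)\|,\qquad\|f_{N-n}(t)\|_\infty\le\frac{(kL^2t)^n}{n!}\|f_N(0)\|_\infty,\tag{29}$$

where $\lambda$ is the least of $\lambda_{N-n},\dots,\lambda_N$.

The probability of finding $N'$ pairs is at most $Z_{N'}^{1/2}\|f_{N'}\|$. Equation (7) and $U\ge0$ give $Z_{N'}\le L^{CN}$. For an initial configuration $X$, they also give $\|f_N(0)\|^2\le L^{CN}e^{U(X)}$. Let $t_{1/2}$ be the first time at which at most $N/2$ pairs remain. For $t$ bounded by a power of $L$, Eqs. (28) and (29) give

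$$\Pr(t_{1/2}>t)\le\exp\left[\tfrac12U(X)+CN\ln L-L^{-\varepsilon/2}NR^{-z_*}t\right].\tag{30}$$

*Completion time.* Every configuration has $U\le CN^2\ln L$. Since $z_*>2$, we have $NR^{z_*}\le L^{z_*}$. By Eq. (30), the number of pairs therefore halves within time $L^{z_*+\varepsilon}$, except with superpolynomially small probability. After $O(\ln L)$ halvings none remain, and the Markov property converts this into a bound on the mean. Conversely, one pair in its quasistationary state has mean lifetime $1/\lambda_1$. Thus, with the maximum taken over all configurations of at most $L^2$ pairs,

$$\max_X\ (\text{mean time until no ions remain})=L^{z_*+o(1)}.\tag{31}$$

*Half-life.* For independent, uniformly placed ions, the mean of $U$ is at most $CN\ln L$. For the equilibrium state $\pi/Z_N$, we have $\|f_N(0)\|^2=1/Z_N\le L^{CN}$, so Eq. (30) holds without the term $U(X)$. For either start, and in all four regimes,

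$$t_{1/2}\le L^\varepsilon c^{-z_*/2}\tag{32}$$

with probability tending to one. Here $c$ is the initial concentration.

Finally, suppose that $z\ge2+\Gamma$ and $c\le L^{-\alpha}$ for a fixed $\alpha>0$, and start from equilibrium. Then $\|f_N(0)\|_\infty=1/Z_N$. By Eqs. (27) and (29), the probability of exactly $n$ reactions by time $t$ is at most

$$\frac{(kL^2t)^n}{n!}\,\frac{Z_{N-n}}{Z_N}\le\frac{\left(L^{\varepsilon/2}Nc^{z_*/2}\,t\right)^n}{n!}.$$

At $t=L^{-\varepsilon}c^{-z_*/2}$, the sum over $n\ge N/2$ tends to zero. Together with Eq. (32), this gives

$$t_{1/2}=c^{-z_*/2+o(1)}\tag{33}$$

in probability throughout the contact-limited regimes.

## VII. Conclusions

Equation (28) gives the quasistationary order of the ionic reaction at every Coulomb coupling and strength of disorder, with no loop expansion or closure approximation. Equations (31)–(33) show that the same exponent governs times measured in the actual dynamics.

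Integrating the rate law gives $c(t)\sim t^{-2/z_*}$. For an infinite system followed from a fixed initial concentration, this step assumes that the evolving gas reacts at a rate comparable to the quasistationary one. We have not proved that assumption, which plays the role of the matching step in Ref. [5]. Our bounds also do not determine amplitudes, and we have not included dissociation of the product.

The results suggest an experimental test. The slope of $\ln t_{1/2}$ against $\ln c$ should be independent of the Coulomb coupling at weak disorder and should acquire a term linear in $\Gamma$ once $z>2+\Gamma$. Since $g=\pi\Gamma^2\gamma/J^2$, cooling a sample brings it into this contact-limited regime if and only if $\gamma/J^2>1/(8\pi)$.
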